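\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,enumitem,tikz,hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Halin's grid theorem for rays of both orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reich showed that every infinite family of disjoint equivalent out-rays in a digraph contains the vertical rays of one of three grids. We extend this to finitely many prescribed families, in which out-rays and in-rays may be mixed. For two families there are exactly $31$ unavoidable grids. We also show that, unlike for a single orientation, arbitrarily large finite families do not suffice. It follows that the consistently oriented double ray is not ubiquitous, which answers questions of Gut, Krill and Reich and of Hamann and Heuer.
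\end{abstract}

\maketitle

\section{Introduction}

An end of a graph is a maximal set of rays any two of which are joined by infinitely many disjoint paths. By Halin's grid theorem~\cite{halin}, every end with infinitely many disjoint rays contains a subdivided hexagonal half-grid. Kurkofka, Melcher and Pitz~\cite{kmp} proved that its vertical rays can be taken from any prescribed infinite family of disjoint rays in that end.

In a digraph, a \emph{ray} is either an \emph{out-ray}, directed away from its root, or an \emph{in-ray}, directed towards its root. Following Zuther~\cite{zuther}, two rays are \emph{equivalent} if each sends infinitely many disjoint directed paths to the other, and the equivalence classes are the \emph{ends}. Hamann and Heuer~\cite{hhgrid} and Reich~\cite{reich} independently carried Halin's theorem over to these ends, and Reich did so with prescribed rays.

Reich's grids consist of disjoint out-rays $R_1,R_2,\dots$ and, for each $n\ge2$, a path called the $n$th girder. These paths meet every ray successively further from its root. The $n$th girder visits the rays in the order $1,\dots,n,\dots,1$ in the \emph{bidirected quarter-grid}, and in the order $1,\dots,n,1$ or $1,n,\dots,1$ in the two \emph{cyclic quarter-grids}.

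\begin{theorem}[Reich \cite{reich}]\label{thm:reich}
Every infinite family of disjoint equivalent out-rays in a digraph contains the vertical rays of a subdivided bidirected or cyclic quarter-grid. The same holds for in-rays and the reversed grids.
\end{theorem}

Later work has treated grids of finite width~\cite{zhulyu} and, in undirected graphs, uncountable prescribed families~\cite{pitz}.

An end may contain rays of both orientations, but Theorem~\ref{thm:reich} handles only one of them at a time. Applying it twice gives two grids that may intersect, and says nothing about how they are linked. In this paper we determine the grids that use two prescribed families at once.

Our grids have vertical rays $a_1,a_2,\dots$ and $b_1,b_2,\dots$ of arbitrary orientations. A \emph{pattern} specifies how the first $n$ rays of each kind are linked in the $n$th girder. We need three sorts of patterns, all defined formally in Section~\ref{sec:prelim}. In the $3$ \emph{alternating patterns}, the rays $a_1,b_1,a_2,b_2,\dots$ are linked as in a quarter-grid. In the $16$ \emph{block patterns}, the $a_i$ and the $b_i$ form two separate paths, joined at their ends. In the $12$ \emph{ear patterns}, one family forms a directed path and each ray of the other is attached to it as an ear. Our main result is the following.

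\begin{theorem}\label{thm:main}
Let $\cA$ and $\cB$ be disjoint infinite sets of rays in a digraph $D$ such that the rays in $\cA\cup\cB$ are disjoint and equivalent. Then $D$ contains a subdivision of a grid of one of these $31$ patterns whose vertical rays $a_i$ belong to $\cA$ and whose vertical rays $b_i$ belong to $\cB$.

None of the $31$ patterns can be omitted, whichever orientations are prescribed for $\cA$ and $\cB$.
\end{theorem}

Theorem~\ref{thm:reich} follows by splitting one family into two. Our proof does not use it, and gives a finite list for any number of families.

\begin{theorem}\label{thm:k}
For every $k\in\N$ there is a set of at most $9^{k^2}$ patterns with the following property. If $\cR_1,\dots,\cR_k$ are disjoint infinite sets of rays in a digraph $D$ whose union consists of disjoint equivalent rays, then $D$ contains a subdivision of a grid of one of these patterns whose vertical rays of colour $c$ belong to $\cR_c$ for all $c\in[k]$.
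\end{theorem}

For a single orientation, an end with $n$ disjoint rays for every $n$ has infinitely many disjoint rays~\cite[Theorem~3.1]{hhdegree}, and hence contains a grid. Hamann and Heuer~\cite[Problem~4.2]{hhdegree} asked for the mixed analogue: if an end contains $n$ out-rays and $n$ in-rays, all disjoint, for every $n$, must it contain infinitely many of each, all disjoint?

Their question is closely related to ubiquity. A digraph is \emph{ubiquitous} if every digraph with $n$ disjoint copies of it for all $n$ has infinitely many disjoint copies. Gut, Krill and Reich~\cite{gkr1,gkr2} asked whether the consistently oriented double ray is ubiquitous; it is the one case left open by their classification of oriented double rays. Hamann and Heuer~\cite{hhubiquity} asked the same about the disjoint union of an out-ray and an in-ray, and reduced both problems to one-ended digraphs.

We answer all three questions in the negative. The same example shows that the analogous statement fails for necklaces, which represent the ends of B\"urger and Melcher~\cite{bm}.

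\begin{theorem}\label{thm:example}
There is a locally finite digraph $D$ with an end $\omega$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item for every $n$, $D$ contains $n$ disjoint consistently oriented double rays with all tails in $\omega$, and also $n$ disjoint equivalent necklaces, but
\item every set of disjoint rays in $D$ that includes three out-rays and three in-rays is finite.
\end{enumerate}
In particular, $D$ contains neither infinitely many disjoint consistently oriented double rays nor infinitely many disjoint necklaces.
\end{theorem}

To prove Theorems~\ref{thm:main} and~\ref{thm:k} we use the ray digraphs of finite subfamilies, which appear in~\cite{hhgrid} and go back to Halin. Instead of looking for strongly connected substructures as in~\cite{hhgrid,reich}, we take limits of spanning out- and in-arborescences and apply Ramsey's theorem to the two resulting orders. The proof of Theorem~\ref{thm:example} rests on a pair of oppositely directed paths that confine each other to a planar strip. This idea is inspired by the switch of Fortune, Hopcroft and Wyllie~\cite{fhw} and by Thomassen's non-$2$-linked digraphs~\cite{thomassen}. Planarity was also used in~\cite{hhdegree} to force every out-ray of a digraph to meet every in-ray.

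Section~\ref{sec:prelim} introduces patterns and their grids, and Section~\ref{sec:trees} constructs the two orders. In Section~\ref{sec:existence} we find the grids, and in Section~\ref{sec:necessity} we show that all $31$ patterns are needed. Section~\ref{sec:example} proves Theorem~\ref{thm:example} and can be read independently.

\section{Preliminaries}\label{sec:prelim}

Our terminology follows~\cite{diestel}, and $[n]=\{1,\dots,n\}$. Paths and walks are directed. The \emph{torso} of a digraph $H$ on a set $F\subseteq V(H)$ is the digraph on $F$ that has an edge $uv$, for $u\neq v$, whenever $H$ has a $u$--$v$ path with no inner vertex in $F$. A \emph{necklace} is a union of finite strongly connected digraphs $C_1,C_2,\dots$ such that $C_i$ meets $C_j$ precisely when $|i-j|\le1$.

Let $F$ be a finite set of disjoint rays in $D$. Its \emph{ray digraph} $K(F)$ has vertex set $F$, and an edge $RR'$ if there are infinitely many disjoint $R$--$R'$ paths avoiding the other rays of $F$. Equivalently, every finite vertex set is avoided by such a path.

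\begin{lemma}\label{lem:torso}
For every $F'\subseteq F$, the digraph $K(F')$ contains the torso of $K(F)$ on $F'$. If the rays in $F$ are equivalent, then $K(F)$ is strongly connected.
\end{lemma}

\begin{proof}
Let $R_0\dots R_\ell$ be a path in $K(F)$ with precisely its ends in $F'$, and let $X\subseteq V(D)$ be finite. We may assume that $X$ meets each ray of $F$ in a segment containing its root. We choose $R_{j-1}$--$R_j$ paths $P_j$ avoiding $X$ and the other rays of $F$ one at a time, each meeting the rays further from their roots than all paths chosen before.

For $0<j<\ell$, we choose $P_j$ before $P_{j+1}$ if $R_j$ is an out-ray, and after $P_{j+1}$ otherwise. These requirements form an orientation of a path, so they can be met simultaneously. Now $R_j-X$ contains a path from the end of $P_j$ to the start of $P_{j+1}$. The resulting walk contains an $R_0$--$R_\ell$ path avoiding $X$ and the other rays of $F'$.

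For the second assertion, partition $F$ into non-empty sets $F_1,F_2$. There are infinitely many disjoint $\bigcup F_1$--$\bigcup F_2$ paths, and infinitely many of them join the same two rays. So $K(F)$ has an edge from $F_1$ to $F_2$.
\end{proof}

We say that $(c,i)\in[k]\times\N$ has \emph{colour} $c$ and \emph{level} $i$. A \emph{pattern} is a sequence $H=(H_n)_{n\in\N}$ of strongly connected digraphs $H_n$ on $[k]\times[n]$ such that, for all $i_1<\dots<i_n\le N$, the torso of $H_N$ on the levels $i_1,\dots,i_n$ contains $H_n$. Here and below, level $i_j$ plays the role of level $j$.

An \emph{$H$-grid} consists of disjoint \emph{vertical rays} $R_v$, for $v\in[k]\times\N$, of arbitrary orientations, together with disjoint edges called \emph{rungs}. The rungs are listed girder by girder. The $n$th \emph{girder} consists of $2kn$ successive \emph{rounds}, each of which lists one rung from $R_u$ to $R_v$ for every edge $uv$ of $H_n$, in an arbitrary fixed order. The vertices of $R_v$ are its root followed by the ends of the rungs at $R_v$, in the order of the list.

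A family $(R_v)_{v\in[k]\times\N}$ of disjoint rays in a digraph \emph{supports} $H$ if, for all $i_1<\dots<i_n$, the ray digraph of the rays of levels $i_1,\dots,i_n$ contains $H_n$.

\begin{proposition}\label{prop:grid}
The vertical rays of an $H$-grid support $H$. In particular, they are equivalent.
\end{proposition}

\begin{proof}
Given a path in $H_N$, represent its edges by rungs of the $N$th girder so that the round increases by one at every inner vertex that is an out-ray, and decreases by one at every inner vertex that is an in-ray. There are enough rounds for this. These rungs and the segments of rays between them form a path, and different $N$ give disjoint paths. The assertion now follows from the definition of a pattern.
\end{proof}

The converse is Halin's greedy construction.

\begin{lemma}\label{lem:greedy}
If $(R_{c,i})$ supports $H$ in $D$, then $D$ contains a subdivision of an $H$-grid with vertical rays $R_{c,i_n}$, for some $i_1<i_2<\cdots$.
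\end{lemma}

\begin{proof}
Suppose that $i_1,\dots,i_{n-1}$ and paths for the rungs of the first $n-1$ girders have been chosen. Pick $i_n>i_{n-1}$ such that the rays of level $i_n$ avoid these finitely many paths. The ray digraph on the levels $i_1,\dots,i_n$ contains $H_n$. So we can choose paths for the rungs of the $n$th girder in the listed order, each internally disjoint from the rays of these levels, disjoint from all earlier paths, and with its ends beyond the roots and beyond the ends of all earlier paths. Rays chosen later avoid these paths by construction.
\end{proof}

Finally, we define the $31$ patterns. Let $k=2$, and write $a_i=(1,i)$ and $b_i=(2,i)$. The vertices $x_1,\dots,x_n$ of one colour can be joined in four \emph{modes}:
\begin{center}
\begin{tabular}{llcc}
mode & edges, for $i<n$ & entry & exit\\ \hline
ascending & $x_ix_{i+1}$ & $x_1$ & $x_n$\\
descending & $x_{i+1}x_i$ & $x_n$ & $x_1$\\
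near & $x_ix_{i+1}$ and $x_{i+1}x_i$ & $x_1$ & $x_1$\\
far & $x_ix_{i+1}$ and $x_{i+1}x_i$ & $x_n$ & $x_n$
\end{tabular}
\end{center}
\begin{itemize}
\item In the $3$ \emph{alternating patterns}, $H_n$ is the directed cycle $a_1b_1\dots a_nb_na_1$, its reverse, or the bidirected path $a_1b_1\dots a_nb_n$.
\item In the $4\cdot4$ \emph{block patterns}, each colour is joined in one of the four modes, and the exit of each colour sends an edge to the entry of the other.
\item In the $2\cdot2\cdot3$ \emph{ear patterns}, one colour $x$, the \emph{spine}, is joined in ascending or descending mode, with entry $s$ and exit $t$. The vertices $y_i$ of the other colour lie on the walks $x_iy_is$ (\emph{first kind}), on the walks $ty_ix_i$ (\emph{second kind}), or on the walks $ty_is$ (\emph{third kind}).
\end{itemize}
All choices are made independently of $n$ and $i$. These are indeed patterns: if some levels are left out, then each required edge is obtained by following the alternating path, or the paths of the modes, through the omitted vertices.

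\section{Tree orders}\label{sec:trees}

In this section we encode the connections between our rays by two partial orders, and deduce Theorem~\ref{thm:k}.

A \emph{tree order} is a partial order in which the elements below any given element form a chain. Let $\le^+$ and $\le^-$ be tree orders on a set $Z$, let $r\notin Z$, and let $Z'\subseteq Z$ be finite. Let $T^+(Z')$ be the out-arborescence on $Z'\cup\{r\}$ with root $r$ in which the parent of $z$ is the largest element of $Z'$ strictly below $z$ in $\le^+$, or $r$ if there is none. Define the in-arborescence $T^-(Z')$ in the same way from $\le^-$, and put $\Gamma(Z')=T^+(Z')\cup T^-(Z')$. This digraph is strongly connected.

\begin{lemma}\label{lem:orders}
Let $\cR_1,\dots,\cR_k$ be as in Theorem~\ref{thm:k}. There are distinct rays $r,z_1,z_2,\dots$ in their union and tree orders $\le^+,\le^-$ on $Z=\{z_1,z_2,\dots\}$ such that $z_i\in\cR_c$ whenever $i\equiv c\pmod k$, and
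\begin{enumerate}[label=\textup{(\alph*)}]
\item for $i<j$, the relation between $z_i$ and $z_j$ in either order depends only on the residues of $i$ and $j$ modulo $k$;
\item $K(Z'\cup\{r\})$ contains $\Gamma(Z')$ for every finite $Z'\subseteq Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any distinct rays $r,z_1,z_2,\dots$ from the required sets. By Lemma~\ref{lem:torso}, each digraph $K(\{r,z_1,\dots,z_n\})$ has a spanning out-arborescence and a spanning in-arborescence with root $r$. Each of them orders $z_1,\dots,z_n$, with $z$ below $z'$ if $z$ lies on the path between $r$ and $z'$.

A diagonal argument gives an infinite set $M\subseteq\N$ such that, for any two rays, both relations between them are eventually constant along $n\in M$. Let $\le^+$ and $\le^-$ be the limits. They are tree orders, since this can be checked on triples. Given a finite $Z'$, choose $n\in M$ for which the orders have reached their limits on $Z'$. The torsos of the two arborescences on $Z'\cup\{r\}$ are then $T^+(Z')$ and $T^-(Z')$, so Lemma~\ref{lem:torso} gives (b).

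Now cut the sequence into consecutive groups of $k$ rays. By Ramsey's theorem there are infinitely many groups such that the relations between the members of an earlier and a later group do not depend on the two groups. Keep one ray from each of these groups, cycling through the $k$ residues. This subsequence satisfies (a), and it inherits (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Apply Lemma~\ref{lem:orders}, and identify $(c,i)$ with $z_{k(i-1)+c}$. Let $Z_n$ consist of the first $n$ levels, and let $H_n$ be the torso of $\Gamma(Z_n)$ on $Z_n$. It is strongly connected.

If $Z'$ consists of any $n$ levels, then $\Gamma(Z')$ is a copy of $\Gamma(Z_n)$ by (a). If $Z'\subseteq Z_N$, then the torso of $\Gamma(Z_N)$ on $Z'\cup\{r\}$ contains $\Gamma(Z')$. Hence $H=(H_n)$ is a pattern. Our rays support it by (b) and Lemma~\ref{lem:torso}, so Lemma~\ref{lem:greedy} yields the grid. Finally, $H$ is determined by the data in (a), which offer three possibilities for each of the two orders and each of the $k^2$ ordered pairs of residues.
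\end{proof}

\section{The existence of the 31 grids}\label{sec:existence}

We now apply Lemma~\ref{lem:orders} to $\cR_1=\cA$ and $\cR_2=\cB$ in order to prove the first part of Theorem~\ref{thm:main}. We refer to $Z\cap\cA$ and $Z\cap\cB$ as the two \emph{classes}, and write $X,Y$ for them in either order. For $N\in\N$ let $T^+$, $T^-$ and $\Gamma$ be the digraphs defined by $\{z_1,\dots,z_N\}$.

By (a), in either order each class is an antichain, or a chain that increases or decreases along the sequence. There are nine possibilities for the relations between the two classes, and they give four forms.
\begin{itemize}
\item \emph{Separated}: elements of different classes are incomparable.
\item \emph{Stacked}: all of $X$ lies below all of $Y$. Then $X$ is a chain.
\item \emph{Comb with spine $X$}: no element of $Y$ is below an element of $X$, and $x\in X$ is below $y\in Y$ precisely when $x$ comes earlier, or else precisely when $x$ comes later.
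\item \emph{Interleaved}: the whole sequence is an increasing or a decreasing chain.
\end{itemize}

In the first variant of a comb, $X$ increases and $Y$ is an antichain. Indeed, let $x,y,x',y'$ occur in this order. Then $x,x'<y'$, so $x$ and $x'$ are comparable, and $x'<x$ would imply $x'<y$. Moreover, $y<y'$ would make $y$ and $x'$ comparable, while $y'<y$ would imply $x'<y$. So in the corresponding tree, the parent of every $y\neq z_1$ in $Y$ is its predecessor in the sequence. The second variant is the mirror image of the first.

If an order is not interleaved, then a class that is a chain spans a path in the corresponding tree. We call this path its \emph{line}. A line is \emph{ascending} if it is directed along the sequence, and \emph{descending} otherwise.

If $\le^+$ is separated or stacked, then each class has a \emph{source}: a vertex that sends an edge of $T^+$ to the first vertex of its line or, if the class is an antichain, to all its vertices. The source is $r$, except that the source of the upper class in a stacked order is the last vertex of the lower line. The spine of a comb also has source $r$. \emph{Sinks} in $T^-$ are defined dually.

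A \emph{selection} is a subsequence of $z_1,\dots,z_N$ of even length that alternates between the classes and omits at least four terms at the beginning, at the end, and between any two of its consecutive terms. We regard its $i$th terms from $\cA$ and $\cB$ as $a_i$ and $b_i$. Sources, sinks and ends of lines are never selected.

\begin{lemma}\label{lem:cases}
There are one of the $31$ patterns $H$ and a class such that, for every $N$ and every selection $S$ of length $2n$ that begins in this class, the torso of $\Gamma$ on $S$ contains $H_n$.
\end{lemma}

\begin{proof}
The first class will matter only for ear patterns. For alternating patterns we find the directed cycle or bidirected path through $S$ in its order, whichever class comes first. In this form the assertion is invariant under exchanging the classes, reversing all edges, and reading $z_1,\dots,z_N$ backwards. We use these symmetries freely. The case distinction depends only on the data in (a), not on $N$ or $S$.

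Write $u\Rightarrow v$ if $\Gamma$ has a $u$--$v$ walk, possibly trivial, with no selected inner vertex.

\medskip
\noindent\textbf{Case 1: one of the orders is interleaved.}
We may assume that $T^+=rz_1\dots z_N$. Then $u\Rightarrow v$ whenever $v$ follows $u$ in $S$. If $\le^-$ is interleaved too, then $T^-$ is $z_1\dots z_Nr$ or $z_N\dots z_1r$, and we obtain the cycle or the bidirected path.

Otherwise some class $X$ has sink $r$. If $X$ is an antichain in $\le^-$, or its line in $T^-$ is ascending, then the last term of $z_1,\dots,z_N$ in $X$ sends an edge to $r$. This closes the cycle.

So suppose that this line is descending, and let $v$ follow $u$ in $S$. If $u\in X$, go from $v$ to the next term of the sequence and follow the line down to $u$. If $v\in X$, follow the line down to the term just before $u$ and go on to $u$. Thus $v\Rightarrow u$, and we obtain the bidirected path.

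\medskip
\noindent\textbf{Case 2: neither order is interleaved, and one is a comb.}
We may assume that $\le^+$ is a comb whose spine $X$ has an ascending line. So every $y\neq z_1$ in $Y$ receives an edge from its predecessor in the sequence.

Suppose first that $\le^-$ is also a comb with spine $X$. If its line is ascending, then every $y\ne z_N$ in $Y$ sends an edge to its successor. So $\Gamma$ contains the path $z_2\dots z_{N-1}$, and the ends of the line are linked through $r$. We obtain the cycle. If its line is descending, then $X$ spans a bidirected path, and every $y\ne z_1$ in $Y$ is joined to its predecessor in both directions. We obtain the bidirected path.

Otherwise $Y$ has a sink $t$. If $t=r$, let $L$ be the line of $X$ in $T^+$. If not, let $L$ be the line of $X$ in $T^-$. In both cases $t\Rightarrow s$, where $s$ is the first vertex of $L$.

Suppose that $Y$ is an antichain in $\le^-$. Then $y\Rightarrow s$ for all $y\in Y$. Let $S$ begin in $X$ if $L$ is ascending, and in $Y$ if $L$ is descending. From the $i$th selected vertex of $X$ we can follow $L$ to the predecessor of the $i$th selected vertex of $Y$ without meeting another selected vertex. So we obtain an ear pattern of the first kind.

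Now suppose that $Y$ has a line $L'$ in $T^-$. From the last selected vertex of $L'$ we reach the first selected vertex of $L$ via $t$ and $s$. For the other direction, note that there is an $X$--$Y$ edge among the first four terms of the sequence, and another among the last four. From the last selected vertex of $L$, follow $L$ to one of these edges and cross over to $L'$. If $L'$ runs opposite to $L$, follow it to its first selected vertex. If not, follow it to its end, go to $s$ via $t$, cross over along the other edge, and follow $L'$ to its first selected vertex. We obtain a block pattern.

\medskip
\noindent\textbf{Case 3: both orders are separated or stacked.}
Each class $Y$ has a source $s(Y)$ and a sink $t(Y)$. Call a mode \emph{available} for $Y$ if the torso contains its edges on $S\cap Y$, and its entry $e$ and exit $f$ satisfy $s(Y)\Rightarrow e$ and $f\Rightarrow t(Y)$.

If $Y$ has a line in just one tree, or lines of the same direction in both, then the mode of that direction is available. If it has lines of opposite directions, then the near or the far mode is available. Otherwise $Y$ is an antichain in both orders, and we call it \emph{parallel}. If $Y$ is parallel and $s(Y)=t(Y)$, then the ascending mode is available.

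If both orders are separated, then all sources and sinks equal $r$, and we obtain a block pattern. So we may assume that $\le^+$ is stacked, with $X$ below $Y$. Let the line $L$ of $X$ in $T^+$ run from $p$ to $q$. Then $s(Y)=q$ and $t(Y)\in\{r,p,q\}$.

If $t(Y)\in\{r,p\}$, then $t(Y)\Rightarrow p$. Join $S\cap X$ in the direction of $L$. We obtain a block pattern if $Y$ is not parallel, and an ear pattern of the third kind if it is.

If $t(Y)=q$, then the line of $X$ in $T^-$ is the reverse of $L$. Join $S\cap X$ in whichever of the near and far modes has its entry and exit closest to $q$. As $s(Y)=t(Y)=q$, some mode is available for $Y$, and we obtain a block pattern.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
Let $H$ be as in Lemma~\ref{lem:cases}. Take whichever of the sequences $z_5,z_{10},z_{15},\dots$ and $z_{10},z_{15},z_{20},\dots$ begins in the required class, and group its terms into levels of two. Any finitely many levels form a selection for large $N$. So these rays support $H$, by Lemmas~\ref{lem:cases}, \ref{lem:orders}(b) and~\ref{lem:torso}. Now apply Lemma~\ref{lem:greedy}.
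\end{proof}

To recover Theorem~\ref{thm:reich}, split the given family of out-rays into two infinite parts and apply Theorem~\ref{thm:main}. Let $x$ be the spine if $H$ is an ear pattern, and either colour otherwise. For $n\ge2$, the digraph $H_n$ has a closed walk of length at most $4n$ that visits $x_1,\dots,x_n$ in the order of the $n$th girder of a quarter-grid, and this quarter-grid does not depend on $n$. Representing the edges of each walk by rungs from successive rounds gives a subdivision of that quarter-grid. For in-rays, reverse all edges.

\section{The necessity of the 31 grids}\label{sec:necessity}

By Proposition~\ref{prop:grid}, the two colours of vertical rays in any of our grids satisfy the assumptions of Theorem~\ref{thm:main}. So the following lemma completes the proof of that theorem.

\begin{lemma}
Let $H$ and $H'$ be among the $31$ patterns, and let $G$ be an $H$-grid. If $G$ contains a subdivided $H'$-grid whose vertical rays are vertical rays of $G$ of the same colours, then $H'=H$.
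\end{lemma}

\begin{proof}
The vertical rays of the $H'$-grid support $H'$ in $G$. Choose five of its levels and number them $1,\dots,5$. We can do so in such a way that, in the order $a_1,b_1,a_2,b_2,\dots$ of $G$, both rays of each chosen level precede both rays of the next, and the same colour comes first in all five. Let $F$ be the set of these ten rays. From now on, the level of a ray in $F$ is its number in $[5]$.

Choose $N$ such that $F\subseteq V(H_{N-1})$. Let $T$ be the torso of $U=\bigcup_{n\ge N}H_n$ on $F$. All but finitely many rungs of $G$ correspond to edges of $U$, so $H'_5\subseteq K(F)\subseteq T$.

If $H$ is alternating, then $T$ is the corresponding cycle or bidirected path through $F$, and the colours alternate along it. So $H'_5$ has no edge within a colour, and $H'$ is alternating too. Each of the two cycles has edges in only one direction between levels $2$ and $3$, and has an edge between levels $1$ and $5$, which the bidirected path lacks. Hence $H'=H$.

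If $H$ is a block pattern, then $T$ has only two edges between the colours. They join the exits to the entries that the modes of $H$ specify on $F$. So $H'$ is a block pattern with the same entries and exits, and these determine the modes.

Finally, let $H$ be an ear pattern with spine $x$ and other colour $y$. Let $T'$ be the subgraph of $T$ induced by the levels $2,3,4$. A walk in $U$ between vertices of $T'$ that uses an edge $y_is$ or $ty_i$ must pass through a spine vertex of $F$ of level $1$ or $5$. Hence, in $T'$, the edges between spine vertices all have the direction of the spine, no two vertices of colour $y$ are adjacent, and no vertex of colour $y$ has both an in-edge and an out-edge. This forces $H'$ to be an ear pattern with the same spine and direction.

Consider the vertex of $F$ of colour $y$ and level $3$. If $H$ is of the first kind, its only in-neighbour in $T$ lies in $T'$, which rules out the other two kinds for $H'$. The second kind is symmetric. If $H$ is of the third kind, this vertex is isolated in $T'$, which rules out the first two kinds.
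\end{proof}

\section{Arbitrarily large finite families}\label{sec:example}

In this section we prove Theorem~\ref{thm:example}. The digraph will contain $m$ disjoint necklaces of each type $m\ge2$. They cross all columns of smaller type from left to right, and higher types cross far more often than lower ones.

\subsection*{The construction}
Let $w_m=1+\dots+m$, with $w_0=0$. An integer $x\ne0$ has \emph{type} $m$ if $w_{m-1}<|x|\le w_m$. For $t\ge2$ let $W_{t,t}$ be the empty word, and for $m=t-1,\dots,1$ define
\[
W_{m,t}=\bigl(W_{m+1,t}\;j_1\;W_{m+1,t}\;j_2\;\cdots\;j_{m+1}\;W_{m+1,t}\bigr)^{4w_t^2},
\]
where $j_1,\dots,j_{m+1}$ are the positive integers of type $m+1$. We call the $4w_t^2$ factors the \emph{sweeps} of $W_{m,t}$. The letters that occur in a sweep are precisely the positive integers of types $m+1,\dots,t$. By induction on $m<t$, the word $W_{1,t}$ is a concatenation of copies of $W_{m,t}$ and single letters of type at most $m$, where each such letter stands between two copies.

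Let $W=W_{1,2}W_{1,3}W_{1,4}\cdots$. The \emph{rows} of our digraph are the positive integers, and row $2i$ is \emph{labelled} with the $i$th letter of $W$. The subword from the $i$th to the $i'$th letter \emph{occupies} the rows $2i-1,\dots,2i'+1$. Let $\sigma_t$ be the first row occupied by $W_{1,t}$, and let $\sigma_1=1$.

For an integer $x$ of type $t$, \emph{column} $x$ of $D$ consists of the vertices $(x,\tau)$ with $\tau\ge\sigma_t$ for which row $\tau$ is not labelled $|x|$. There are three sorts of edges; see Figure~\ref{fig:row}.
\begin{itemize}
\item A \emph{vertical} edge joins $(x,\tau)$ and $(x,\tau+1)$ whenever both exist. It points upwards, to row $\tau+1$, if $x<0$, and downwards if $x>0$.
\item Let row $\tau$ have a label $j$ of type $\ell$, and put $w=w_{\ell-1}$. Then this row contains the \emph{horizontal} path
\[
L_\tau=(-w,\tau)\dots(-1,\tau)(1,\tau)\dots(w,\tau).
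\]
\item The same row has four \emph{jumps}: edges from $(-j,\tau-1)$ and $(j,\tau+1)$ to $(-w,\tau)$, and edges from $(w,\tau)$ to $(-j,\tau+1)$ and $(j,\tau-1)$.
\end{itemize}
Every row is finite, and every edge changes the row by at most one. So $D$ is locally finite, and every ray meets all rows above its root.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,xscale=1.2,e/.style={->,shorten <=2pt,shorten >=2pt}]
\foreach \x in {-2.5,-1.5,-0.5,0.5,1.5,2.5}{\fill (\x,0) circle (1.4pt); \fill (\x,2) circle (1.4pt);}
\foreach \x in {-1.5,-0.5,0.5,1.5}{\fill (\x,1) circle (1.4pt);}
\foreach \x in {-1.5,-0.5}{\draw[e] (\x,0)--(\x,1); \draw[e] (\x,1)--(\x,2);}
\foreach \x in {0.5,1.5}{\draw[e] (\x,2)--(\x,1); \draw[e] (\x,1)--(\x,0);}
\draw[e,thick] (-0.5,1)--(0.5,1);
\draw[e,dashed] (-2.5,0)--(-0.5,1);
\draw[e,dashed] (2.5,2)--(-0.5,1);
\draw[e,dashed] (0.5,1)--(-2.5,2);
\draw[e,dashed] (0.5,1)--(2.5,0);
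\foreach \x/\c in {-2.5/-3,-1.5/-2,-0.5/-1,0.5/1,1.5/2,2.5/3}{\node at (\x,-0.4) {$\c$};}
\node at (-3.3,0) {$\tau-1$}; \node at (-3.3,1) {$\tau$}; \node at (-3.3,2) {$\tau+1$};
\end{tikzpicture}
\caption{A row $\tau$ with label $3$, which has type $2$. The jumps are dashed.}
\label{fig:row}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:example}(i)]
Column $-1$ is an out-ray; let $\omega$ be its end. Let $j>0$ have type $\ell\ge2$, and let $\tau_1<\tau_2<\cdots$ be the rows labelled $j$. There is a directed cycle $C_i$ that runs along $L_{\tau_i}$, up column $-j$, along $L_{\tau_{i+1}}$, and down column $j$. These cycles form a necklace $N_j$. It contains an out-ray $R_j^+$, which uses column $-j$, and an in-ray $R_j^-$, which uses column $j$. Both contain all the paths $L_{\tau_i}$, so both meet column $-1$ infinitely often and lie in $\omega$.

The necklace $N_j$ meets columns other than $\pm j$ only in vertices that have smaller type and lie in rows labelled $j$. Hence the $\ell$ necklaces of type $\ell$ are disjoint, and they are equivalent via column $-1$.

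In a sweep of $W_{\ell-1,\ell}$, the positive integers of type $\ell$ label consecutive even rows. Split them into $\lfloor\ell/2\rfloor$ disjoint consecutive pairs. For a pair $j,j'$ labelling rows $\tau,\tau+2$, follow $R_j^-$ until $(-w_{\ell-1},\tau)$, go up to $(-w_{\ell-1},\tau+2)$, and continue along $R_{j'}^+$. This gives $\lfloor\ell/2\rfloor$ disjoint double rays with all tails in $\omega$.
\end{proof}

\subsection*{Confining the rays}
Fix $m\ge2$. Call a vertex \emph{central} if its column has type at most $m$, and \emph{peripheral} otherwise. A \emph{period} is the set of rows occupied by one of the copies of $W_{m,t}$, for $t>m$, in the decomposition above. The first period begins in row $\sigma_{m+1}$. Two consecutive periods either share an odd row, or are separated by a single row with a label of type at most $m$. All labels within a period have type greater than $m$.

The following facts are immediate from the definition of the edges.
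\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} Every edge from a peripheral to a central vertex ends in column $-w_m$. Every edge from a central to a peripheral vertex starts in column $w_m$. In both cases its central end lies in an even row.
\item\label{E2} The only jumps between central vertices are those of rows with a label of type at most $m$.
\item\label{E3} Every non-vertical edge between peripheral vertices leads from a positive to a negative column, or to a larger column of the same sign.
\end{enumerate}

By~\ref{E3}, a path of peripheral vertices never returns to a column it has left. Within a period given by $W_{m,t}$, it therefore has fewer than $2w_t$ non-vertical edges. It needs such an edge to cross a sweep in either direction, since every peripheral column misses a vertex in that sweep. Hence:
\begin{enumerate}[label=(E\arabic*),start=4]
\item\label{E4} Within a period given by $W_{m,t}$, no path of peripheral vertices crosses $2w_t$ consecutive sweeps.
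\end{enumerate}

A \emph{barrier} in a period is a path of central vertices within that period from its first to its last row. A row is \emph{clean} for a set $\cZ$ of rays if all vertices of these rays in that row are central. We show that barriers produce clean rows, and that clean rows produce barriers.

\begin{lemma}\label{lem:clean}
Let $\cZ$ be a set of disjoint rays whose roots lie below a period $\Pi$. If some ray in $\cZ$ contains a barrier $P$ in $\Pi$, then some odd row of $\Pi$ is clean for $\cZ$.
\end{lemma}

\begin{proof}
By~\ref{E2}, all edges of $P$ are vertical or horizontal. So $P$ cannot pass from a positive to a negative column. As its last edge points upwards, $P$ lies in the negative columns and moves only upwards and to the right.

Let $\Pi$ be given by $W_{m,t}$. For $0\le i\le2(w_m+1)$ let $c_i$ be the odd row reached after the first $2w_ti$ sweeps. These rows exist because $w_m+1\le w_t$. Suppose that none of them is clean.

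For each $i\in[w_m+1]$, start at a peripheral vertex in row $c_{2i-1}$ on a ray of $\cZ$, and follow the direction of this ray. The ray does not end in $\Pi$, and $\Pi$ has only finitely many vertices. So by~\ref{E4} and~\ref{E1}, the first central vertex $v_i$ that we reach lies in column $-w_m$, strictly between the rows $c_{2i-2}$ and $c_{2i}$. In particular, the $v_i$ are distinct.

Every vertex has at most one predecessor in $\bigcup\cZ$, so a ray of $\cZ$ can enter $P$ only at its first vertex. Hence $v_i$ is not on $P$, and thus lies to the left of $P$. From a central vertex to the left of $P$, the ray can only move upwards or to the right, and it cannot enter $P$. It therefore stays to the left of $P$ until it reaches the last row of $\Pi$. Let $P_i$ be this path from $v_i$.

If two of the paths $P_i$ met, then one would contain the first vertex of the other, again because predecessors are unique. This is impossible, since all their vertices are central and the predecessor of each $v_i$ is peripheral. So we have $w_m+1$ disjoint paths ending in the same row in the columns $-w_m,\dots,-1$, a contradiction.
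\end{proof}

\begin{lemma}\label{lem:barrier}
Let $\cZ$ consist of three out-rays and three in-rays, all disjoint. Let $c\ge\sigma_m$ be an odd row above their roots that is clean for $\cZ$. Let $\Pi$ be a period with first row at least $c$ and with last row $c'$. If at most one row between $c$ and $c'$ has a label of type at most $m$, then some ray in $\cZ$ contains a barrier in $\Pi$.
\end{lemma}

\begin{proof}
Each out-ray in $\cZ$ contains a path from row $c$ to row $c'$, and each in-ray contains a path from row $c'$ to row $c$, with all inner vertices strictly between these rows. The ends of these six paths in row $c$ are central.

By~\ref{E2}, there is at most one row $\tau$ whose jumps can join central vertices of these paths. Each of its jumps is incident with one of the two ends of $L_\tau$, so at most two of the six paths use one. Hence we can choose a path $P$ from $c$ to $c'$ and a path $Q$ from $c'$ to $c$ that use no jump between central vertices. The first edge of $P$ and the last edge of $Q$ are then vertical. So $P$ starts in a negative column and $Q$ ends in a positive column.

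Let $P'$ be the maximal initial segment of $P$, and $Q'$ the maximal terminal segment of $Q$, consisting of central vertices. Ignoring directions, these are disjoint paths in the planar rectangular grid with columns $-w_m,\dots,-1,1,\dots,w_m$ and rows $c,\dots,c'$. By~\ref{E1}, the path $Q'$ starts in the top row or in the leftmost column, above row $c$.

Suppose that $P'\ne P$. Then $P'$ ends in the rightmost column, strictly between rows $c$ and $c'$, by~\ref{E1}. Going anticlockwise around the rectangle, we meet the start of $P'$, the end of $Q'$, the end of $P'$ and the start of $Q'$ in this order. So $P'$ and $Q'$ intersect, a contradiction. Thus all vertices of $P$ are central, and a terminal segment of $P$ is a barrier in $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}(ii)]
Suppose that $\cZ^*$ is an infinite set of disjoint rays, and that $\cZ\subseteq\cZ^*$ consists of three out-rays and three in-rays. Choose $m\ge2$ such that their six roots lie below row $\sigma_m$.

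Row $\sigma_{m+1}-2$ contains only central vertices, so it is clean for $\cZ$. By Lemma~\ref{lem:barrier}, some ray in $\cZ$ contains a barrier in the first period. Whenever this holds for a period, Lemma~\ref{lem:clean} gives a clean odd row in that period, and Lemma~\ref{lem:barrier} then gives a barrier in the next. Hence every period has a barrier contained in a ray of $\cZ$.

Now choose a finite set $\cZ'$ with $\cZ\subseteq\cZ'\subseteq\cZ^*$ and $|\cZ'|>2w_m$, and a period above the roots of all its rays. By Lemma~\ref{lem:clean}, some row of this period is clean for $\cZ'$. Every ray in $\cZ'$ meets this row, which has only $2w_m$ central vertices. This contradiction proves (ii).

Finally, every consistently oriented double ray contains an out-ray and an in-ray. By K\H{o}nig's lemma, so does every necklace in $D$. Infinitely many disjoint copies of either would therefore give infinitely many out-rays and infinitely many in-rays, all disjoint, contrary to (ii).
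\end{proof}

\end{document}
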